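\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kbar}{\overline K}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\wt}[1]{\langle #1\rangle}

\title[Tschakaloff values with several parameters]{Linear independence and linear independence measures for Tschakaloff values with several parameters}
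\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_q(z)=\sum_{n\geq0}z^nq^{-n(n-1)/2}$ be the Tschakaloff function.
We construct simultaneous approximations to any number of such series with different parameters $q$.
With them we show that $1,T_{x^{t_1}}(\beta_1),\ldots,T_{x^{t_m}}(\beta_m)$ are linearly independent over $\mathbb Q$ whenever $x$ is an integer with $|x|\geq2$, the $t_i$ are distinct positive integers, and the $\beta_i$ are nonzero rational numbers.
We also obtain a linear independence measure whose exponent depends only on $m$.
More generally, we determine all rational linear relations among the values of the functions $T_{x^t}$, $t\geq1$, and their derivatives at nonzero rational points.
The method applies over number fields and to some multiplicatively independent parameters.
As an application, the irrationality measure of the generating function for $\ell$-regular partitions at $1/x$ is bounded independently of $\ell$ and $x$.
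\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

The Tschakaloff function with parameter $q\in\mathbb C$, $|q|>1$, is the entire function
\[
T_q(z)=\sum_{n=0}^{\infty}z^nq^{-\binom n2}.
\]
Among its values are the theta series $T_q(q^{-1})=\sum_{n\geq0}q^{-n(n+1)/2}$ and $T_{q^2}(q^{-1})=\sum_{n\geq0}q^{-n^2}$.
Two elementary identities produce linear relations between Tschakaloff values.
Shifting the index of summation gives
\begin{equation}\label{eq:functional}
T_q(qz)=1+qzT_q(z),
\end{equation}
and splitting the index into residue classes modulo $a$ gives
\begin{equation}\label{eq:dissection}
T_q(z)=\sum_{r=0}^{a-1}z^rq^{-\binom r2}\,
T_{q^{a^2}}\bigl(z^aq^{-\binom a2-ar}\bigr).
\end{equation}

For a single integer parameter $q$, the linear relations are completely known.
Tschakaloff~\cite{Tsch} showed that $1$ and the values of $T_q$ at nonzero rational points that are distinct modulo $q^{\Z}$ are linearly independent over $\Q$, and Skolem~\cite{Skolem} included the derivatives.
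Quantitative versions are due to Bundschuh--Shiokawa~\cite{BS}, Katsurada~\cite{Katsurada} and Rochev~\cite{Rochev}, among others.
B\'ezivin~\cite{Bezivin} showed that the values are not quadratic; see also~\cite{KRVZ}.

The problem treated here is the corresponding one for different parameters: are the numbers
\begin{equation}\label{eq:problem}
1,\quad T_{x^{t_1}}(\beta_1),\quad\ldots,\quad T_{x^{t_m}}(\beta_m)
\end{equation}
linearly independent over $\Q$?
The closest earlier work is that of V\"a\"an\"anen--Zudilin~\cite{VZ1,VZ2}, who took up the case of different parameters and proved linear independence under additional hypotheses.
Another approach uses the gaps between the exponents.
It was applied to $\sum_nx^{-tn^2}$ and related series by Kumar~\cite{Kumar}, Murakami--Tachiya~\cite{MT} and Kudo~\cite{Kudo}.
This approach suits slowly growing integral coefficients.
For a general rational $\beta$, the height of $\beta^n$ outweighs the gain from the $n$th gap.
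To our knowledge, the linear independence of \eqref{eq:problem} for arbitrary $m$, $t_i$ and $\beta_i$ has remained open.

\subsection{The general theorem}

We work over a number field $K$.
For a place $w$ of $K$, put $\|\cdot\|_w=|\cdot|_w^{[K_w:\Q_w]/[K:\Q]}$, where $|\cdot|_w$ extends a standard absolute value of $\Q$.
These absolute values satisfy the triangle inequality and the product formula.
For a nonzero vector $\bA$ over $K$, write
\[
\|\bA\|_w=\max_\nu\|A_\nu\|_w,\qquad
H(\bA)=\prod_w\|\bA\|_w,\qquad
h(\bA)=\log H(\bA).
\]

Fix a place $v$.
A \emph{parameter} is an element $q\in K$ with $\|q\|_v>1$.
In view of \eqref{eq:dissection}, we call two parameters $q,q'$ \emph{equivalent} if $q^{a^2}=(q')^{b^2}$ for some positive integers $a,b$.
For parameters $q_1,\ldots,q_m$, set
\begin{equation}\label{eq:lambda}
\lambda=\lambda(q_1,\ldots,q_m):=\sum_w\lambda_w,
\qquad
\lambda_w:=\max_{1\leq i\leq m}\frac{\log^+\|q_i^{-1}\|_w}{\log\|q_i\|_v}.
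\end{equation}
If all $q_i$ are powers of one element $x$, and $v$ is the only place with $\|x\|_v>1$, then $\lambda=1$.
This covers integers $x$ with $|x|\geq2$, Pisot and Salem numbers $x$ with $K=\Q(x)$, and $x=1/p$ at the $p$-adic place of $\Q$.

A \emph{recurrence space} is a finite-dimensional $K$-vector space of functions $\Z\to K$ that is stable under the shift $f(n)\mapsto f(n+1)$.
A \emph{recurrence sequence} is an element of such a space.
Equivalently, it is a $K$-valued exponential polynomial $\sum_jp_j(n)\alpha_j^n$ with $p_j\in\Kbar[n]$ and roots $\alpha_j\in\Kbar^{\times}$.
For a recurrence sequence $f$ and a parameter $q$, put
\[
S_q(f):=\sum_{n=0}^{\infty}f(n)q^{-\binom n2}\in K_v.
\]
We say that $f$ is \emph{$q$-telescoping} if
\[
f(n)=g(n)-q^{-n}g(n+1)\qquad(n\in\Z)
\]
for some recurrence sequence $g$.
In that case the series telescopes, and $S_q(f)=g(0)\in K$.

\begin{theorem}\label{thm:general}
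For each $N\geq1$ there are effectively computable numbers $\varepsilon(N)>0$ and $\kappa(N)\geq1$, depending only on $N$, with the following property.
Let $q_1,\ldots,q_m$ be parameters with $\lambda\leq1+\varepsilon(N)$, and let $V_1,\ldots,V_m$ be nonzero recurrence spaces with $J:=\sum_i\dim V_i\leq N$.
\begin{enumerate}
\item[(a)] Suppose that the $q_i$ are pairwise inequivalent, and let $f_i\in V_i$.
Then
\[
S_{q_1}(f_1)+\cdots+S_{q_m}(f_m)\in K
\]
if and only if $f_i$ is $q_i$-telescoping for every $i$.
\item[(b)] Let $\xi_1,\ldots,\xi_J$ be the numbers $S_{q_i}(\varphi)$, where $1\leq i\leq m$ and $\varphi$ runs through a basis of $V_i$.
There is a constant $C_0>0$ such that, for every $\bA=(A_0,\ldots,A_J)\in K^{J+1}$, the linear form $\Lambda=A_0+A_1\xi_1+\cdots+A_J\xi_J$ either vanishes or satisfies
\[
\|\Lambda\|_v\geq C_0\|\bA\|_vH(\bA)^{-\kappa(N)}.
\]
\end{enumerate}
\end{theorem}

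Part (b) does not require the parameters to be inequivalent.
When $\lambda=1$, the theorem applies for every $N$.

\subsection{The construction}

Amdeberhan--Zeilberger~\cite{AZ} obtain Ap\'ery-type approximations by summing the potential of a closed discrete $1$-form against a weight, and they control the error through a Casoratian.
Koizumi--Yokoi~\cite{KY} extend this scheme to a three-parameter family.
We use the same format on the lattice $\Z^m$, with one direction for each parameter.
In place of a hypergeometric weight, we take one supplied by Siegel's lemma.
It is chosen so that the weighted sum of the potential does not change when all $m$ series are truncated later.
The earlier truncation then bounds the denominator, and the later one bounds the error.

The estimates are useful only where the terms of the $m$ series have comparable size, that is, for indices $(n_1,\ldots,n_m)$ in a thin tube.
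Giving each series its own variable and synchronizing the indices in this way is a device from Mahler's method with several transformations~\cite{Nishioka,AF}.
If all the numerators of our approximations vanished, a Casoratian minor would vanish on the tube.
The width of the tube is smaller than our bound for the degree of this minor, so a direct count of zeros is not enough.
We show by Philippon's zero estimate~\cite{Philippon} that such vanishing forces two of the parameters to be equivalent.

\subsection{Main linear independence results}

The first application answers the question about \eqref{eq:problem}, with no hypothesis on the nonzero rational points.

\begin{theorem}\label{thm:distinct}
Let $x$ be an integer with $|x|\geq2$, let $t_1,\ldots,t_m$ be distinct positive integers, and let $\beta_1,\ldots,\beta_m\in\Q^\times$.
Then the numbers \eqref{eq:problem} are linearly independent over $\Q$.
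Moreover, there is a constant $C_0>0$ such that
\[
\Bigl|A_0+\sum_{i=1}^mA_iT_{x^{t_i}}(\beta_i)\Bigr|
\geq C_0\Bigl(\max_{0\leq i\leq m}|A_i|\Bigr)^{-\kappa(m)}
\]
for all integers $A_0,\ldots,A_m$, not all zero.
\end{theorem}

The second allows several points and derivatives for each parameter.

\begin{theorem}\label{thm:derivatives}
Let $x$ be an integer with $|x|\geq2$, and let $t_1,\ldots,t_m$ be positive integers such that no quotient $t_i/t_j$ with $i\neq j$ is the square of a rational number.
For each $i$, let $\mathcal A_i\subset\Q^\times$ be a nonempty finite set whose elements are distinct modulo $x^{t_i\Z}$.
Then, for every $s_0\geq1$, the numbers
\[
1,\qquad T_{x^{t_i}}^{(s)}(\alpha)
\qquad(1\leq i\leq m,\ \alpha\in\mathcal A_i,\ 0\leq s<s_0)
\]
are linearly independent over $\Q$.
They satisfy a lower bound as in Theorem~\ref{thm:distinct}, with exponent $\kappa(N)$ for $N=s_0\sum_i|\mathcal A_i|$.
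\end{theorem}

By \eqref{eq:functional}, \eqref{eq:dissection} and their derivatives, any finite set of numbers $T_{x^t}^{(s)}(\alpha)$ with $\alpha\in\Q^\times$ can be expressed through a family of this kind.
Hence these identities generate all $\Q$-linear relations among $1$ and such numbers.

Since $\varepsilon(N)$ does not depend on the parameters, we can also treat some parameters that are not powers of one number.

\begin{theorem}\label{thm:independent}
Let $g_1,\ldots,g_m$ be distinct positive integers.
There is an $x_0=x_0(g_1,\ldots,g_m)$ such that, for every integer $x\geq x_0$ and all $\beta_1,\ldots,\beta_m\in\Q^\times$, the numbers
\[
1,\quad T_{g_1x}(\beta_1),\quad\ldots,\quad T_{g_mx}(\beta_m)
\]
are linearly independent over $\Q$ and satisfy a lower bound as in Theorem~\ref{thm:distinct}.
\end{theorem}

Finally, write $(r;r)_\infty=\prod_{n\geq1}(1-r^n)$.
For $\ell\geq2$, the generating function for partitions with no part divisible by $\ell$ is
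\[
B_\ell(r)=\frac{(r^\ell;r^\ell)_\infty}{(r;r)_\infty}\qquad(|r|<1).
\]
The irrationality measure $\mu(\xi)$ of an irrational number $\xi$ is the infimum of the $\mu$ for which $|\xi-a/b|<b^{-\mu}$ has only finitely many solutions in integers $a$ and $b\geq1$.

\begin{theorem}\label{thm:regular}
For all integers $\ell\geq2$ and $x$ with $|x|\geq2$, we have
$\mu\bigl(B_\ell(x^{-1})\bigr)\leq\kappa(4)$.
\end{theorem}

\begin{remark}
The proof gives very large values of $\kappa(N)$ and $1/\varepsilon(N)$, and we do not optimize them.
For one parameter, the known exponents are much better.
The method does not reach arbitrary integer parameters.
For example, $\lambda(2,3)=2$, and we prove nothing about $T_2(1)+T_3(1)$.
\end{remark}

\subsection{Summary of results}

The table lists the four applications.
All points are nonzero rational numbers.

\begin{center}
\small
\setlength{\tabcolsep}{4pt}
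\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X@{}}
\toprule
Numbers & Earlier results & Result in this paper\\
\midrule
$T_{x^{t_i}}(\beta_i)$, distinct $t_i$ & Independence in special cases \cite{VZ1,VZ2,MT,Kudo} & Independence in all cases, exponent $\kappa(m)$\\
\addlinespace
$T^{(s)}_{x^t}(\alpha)$ & All relations for one $t$ \cite{Tsch,Skolem} & All relations for all $t$ together\\
\addlinespace
$T_{g_ix}(\beta_i)$, large $x$ & None known to us for $m\geq2$ in general & Independence, exponent $\kappa(m)$\\
\addlinespace
$B_\ell(x^{-1})$ & Bounds for particular $\ell$, such as $\mu\leq3$ for $\ell=4$ \cite{KY} & One bound for all $\ell$\\
\bottomrule
\end{tabularx}
\end{center}

Section~\ref{sec:construction} constructs the approximations.
Section~\ref{sec:tools} contains the zero estimate and two lemmas on recurrence sequences.
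Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and the applications occupy Sections~\ref{sec:powers}--\ref{sec:regular}.

\section{Construction of the approximations}\label{sec:construction}

We attach to the linear form $\Lambda$ a potential on $\Z_{\geq0}^m$.
We then find a weight for which the weighted sum of the potential has two different expressions.

\subsection{Definitions and assumptions}

Let $q_i$, $V_i$, $J$ and $N$ be as in Theorem~\ref{thm:general}, so that $m\leq N$.
In this section the only assumption on $\lambda$ is $\lambda\leq2$.
List the chosen bases of the $V_i$ as $\varphi_1,\ldots,\varphi_J$, where $\varphi_\nu$ belongs to the basis of $V_{i(\nu)}$.
Put
\[
\tau_i:=\sqrt{\log\|q_i\|_v},\qquad
\wt{\ba}:=\sum_{i=1}^m\tau_ia_i\quad(\ba\in\Z^m),\qquad
\eta:=\frac1{32N},
\]
and fix a real number $M\geq2N^2/\eta$.

Let $L$ be a large real number.
The implied constants, and the meaning of ``large'', may depend on $K$, $v$, $N$, $M$, the $q_i$ and the $\varphi_\nu$.
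They never depend on the coefficient vector $\bA$ or on the lattice points that occur below.

Write $\be_1,\ldots,\be_m$ for the standard basis of $\Z^m$.
For $\bn,\ba\in\Z^m$, set
\[
z(\bn):=(q_1^{-n_1},\ldots,q_m^{-n_m}),\qquad
z(\bn)^{\ba}:=\prod_{i=1}^mq_i^{-n_ia_i}.
\]
For $\rho>0$, define the tube
\[
\mathcal T(\rho):=\Bigl\{\bn\in\Z^m:\ \max_i|\tau_in_i-X|\leq\rho L
\text{ for some real }X\in[ML,2ML]\Bigr\}.
\]

The shift is injective on $V_i$ and hence invertible.
Thus the vector $(\varphi_\nu(k))_\nu$ is obtained from $(\varphi_\nu(0))_\nu$ by the $k$th power of a matrix in $\mathrm{GL}_J(K)$.
Consequently there are constants $C_w\geq1$, almost all equal to $1$, with
\begin{equation}\label{eq:growth}
\|\varphi_\nu(k)\|_w\leq C_w^{|k|+1}\qquad(k\in\Z).
\end{equation}

\subsection{The potential and the weight}

For a nonzero $\bA\in K^{J+1}$, put
\[
f_i:=\sum_{i(\nu)=i}A_\nu\varphi_\nu,\qquad
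F_i(n):=f_i(n)q_i^{-\binom n2}.
\]
The discrete $1$-form $\sum_iF_i(n_i)\,\delta n_i$ is closed, with potential
\[
c(\bn):=A_0+\sum_{i=1}^m\sum_{r=0}^{n_i-1}F_i(r)
\qquad(\bn\in\Z_{\geq0}^m).
\]
The potential satisfies
\begin{equation}\label{eq:potential}
c(\bn+\be_i)-c(\bn)=F_i(n_i),\qquad
\Lambda-c(\bn)=\sum_{i=1}^m\sum_{r\geq n_i}F_i(r).
\end{equation}
From $\binom{n+k}2=\binom n2+nk+\binom k2$ we get, for every $k\in\Z$,
\begin{equation}\label{eq:shift}
z(\bn)^{\ba}F_i(n_i+k)
=z(\bn)^{\ba+k\be_i}\,f_i(n_i+k)\,q_i^{-\binom k2}\,q_i^{-\binom{n_i}2}.
\end{equation}

The weight will be supported on the box
\[
\mathcal B:=\{\ba\in\Z^m:\ 0\leq\tau_ia_i<L\text{ for all }i\}.
\]
Note that $0\leq\wt{\ba}\leq mL$ on $\mathcal B$.

\begin{lemma}\label{lem:weight}
For large $L$, there is a nonzero vector $\bb=(b(\ba))_{\ba\in\mathcal B}$ over $K$ with
\begin{equation}\label{eq:height-b}
h(\bb)\leq m^2L^2+O(L)
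\end{equation}
which, extended by zero to $\Z^m$, satisfies
\begin{equation}\label{eq:weight}
\sum_{k\in\Z}b(\bg-k\be_i)f(k)q_i^{-\binom k2}=0
\end{equation}
for every $i$, every $f\in V_i$, and every $\bg\in\Z^m$ with $0\leq\wt{\bg}<8\eta L$.
\end{lemma}

\begin{proof}
We use the following form of Siegel's lemma; see Bombieri--Vaaler~\cite{BV} or \cite[Section~2.9]{BG}.
Consider $R$ nonzero linear forms over $K$ in $U>R$ variables, each with a coefficient vector of logarithmic height at most $h_0$.
Then they have a common zero $\bb\neq0$ with
\[
h(\bb)\leq\frac R{U-R}\Bigl(h_0+\frac12\log U\Bigr)+O_K(1).
\]

Here $U=|\mathcal B|=\prod_j\lceil L/\tau_j\rceil$.
It suffices to impose \eqref{eq:weight} for $f=\varphi_\nu$ and $i=i(\nu)$.
The equation is trivial unless $0\leq\tau_jg_j<L$ for all $j\neq i$.
Once these coordinates are fixed, there are at most $8\eta L/\tau_i+1$ choices for $g_i$.
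Each $\nu$ therefore contributes at most $(8\eta+\tau_i/L)U\leq U/(2N)$ equations, and $R\leq U/2$.

If $\ba=\bg-k\be_i\in\mathcal B$, then $\tau_i|k|=|\wt{\bg}-\wt{\ba}|\leq mL$.
Hence
\[
0\leq\tau_i^2\binom k2\leq\frac{m^2L^2}2+O(L).
\]
Since $\sum_w\log^+\|q_i^{-1}\|_w\leq\lambda\tau_i^2\leq2\tau_i^2$, the bound \eqref{eq:growth} allows us to take $h_0=m^2L^2+O(L)$.
This gives \eqref{eq:height-b}.
\end{proof}

\subsection{Two expressions for the numerator}

For $\ba\in\mathcal B$ and $0\leq t\leq8\eta L$, define $\bk(\ba,t)\in\Z^m$ by
\[
k_i(\ba,t):=\left\lceil\frac{t-\wt{\ba}}{\tau_i}\right\rceil.
\]
For an integer $k$, we have
\begin{equation}\label{eq:cut}
k<k_i(\ba,t)\quad\Longleftrightarrow\quad\wt{\ba+k\be_i}<t.
\end{equation}
If $\bn\in\mathcal T(\eta)$, then $\tau_i(n_i+k_i(\ba,t))\geq(M-\eta-m)L\geq L$.
For such $\bn$ we may therefore set
\[
Q(\bn):=\sum_{\ba\in\mathcal B}b(\ba)z(\bn)^{\ba},\qquad
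P_t(\bn):=\sum_{\ba\in\mathcal B}b(\ba)z(\bn)^{\ba}\,c\bigl(\bn+\bk(\ba,t)\bigr).
\]

\begin{proposition}\label{prop:two-expressions}
For every $\bn\in\mathcal T(\eta)$, we have $P_0(\bn)=P_{8\eta L}(\bn)$.
\end{proposition}

\begin{proof}
By \eqref{eq:potential} and \eqref{eq:cut}, the difference $P_{8\eta L}(\bn)-P_0(\bn)$ is the sum of $b(\ba)z(\bn)^{\ba}F_i(n_i+k)$ over all $i,\ba,k$ with $0\leq\wt{\ba+k\be_i}<8\eta L$.
We apply \eqref{eq:shift} and collect the terms with the same $\bg=\ba+k\be_i$.
The difference becomes
\[
\sum_{i=1}^mq_i^{-\binom{n_i}2}
\sum_{0\leq\wt{\bg}<8\eta L}z(\bn)^{\bg}
\sum_{k\in\Z}b(\bg-k\be_i)f_i(n_i+k)q_i^{-\binom k2}.
\]
The sequence $k\mapsto f_i(n_i+k)$ lies in $V_i$, so every inner sum vanishes by \eqref{eq:weight}.
\end{proof}

We denote the common value by $P(\bn)$.

\section{Tools for linear independence proofs}\label{sec:tools}

The three lemmas of this section do not depend on the weight or the potential.

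\subsection{A zero estimate on a thin tube}

We first recall Philippon's theorem for the torus $\mathbb G_{\mathrm m}^m\subset(\mathbb P^1)^m$; see \cite[Th\'eor\`eme~2.1]{Philippon} and \cite[Chapter~5]{Waldschmidt}.
Let $\Sigma_0\subset(\Kbar^\times)^m$ be a finite set containing the identity, and let $D_1,\ldots,D_m$ be positive integers.
Suppose that a nonzero polynomial of degree at most $D_j$ in the $j$th variable vanishes at all products of $m$ elements of $\Sigma_0$.
Then there is a subtorus $\mathbb T\neq\mathbb G_{\mathrm m}^m$ with
\[
|\Sigma_0\mathbb T/\mathbb T|\cdot\mathcal H(\mathbb T;D_1,\ldots,D_m)\leq m!\,D_1\cdots D_m,
\]
where $\mathcal H$ is $(\dim\mathbb T)!$ times the leading homogeneous part of the multigraded Hilbert polynomial.

Let $\Phi\subset\Z^m$ be the lattice of characters that are trivial on $\mathbb T$, and let $r\geq1$ be its rank.
Write a basis of $\Phi$ as the rows of an $r\times m$ matrix.
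For a set $I$ of $r$ columns, let $\Delta_I$ be the corresponding minor.
If $\Delta_I\neq0$, the projection of $\mathbb T$ to the coordinates outside $I$ is an isogeny of degree $|\Delta_I|$.
Hence $\mathcal H(\mathbb T;D_1,\ldots,D_m)\geq|\Delta_I|\prod_{j\notin I}D_j$, and
\begin{equation}\label{eq:philippon}
|\Sigma_0\mathbb T/\mathbb T|\cdot|\Delta_I|\leq m!\prod_{i\in I}D_i
\qquad(|I|=r).
\end{equation}

We call the parameters \emph{$E$-separated} if $q_i^{a^2}\neq q_j^{b^2}$ for all $i\neq j$ and all integers $1\leq a,b\leq E$.

\begin{lemma}\label{lem:zero}
Let $m\geq1$, $\Gamma\geq1$ and $0<\rho<1$.
There are effectively computable numbers $E$ and $M_0$, depending only on $m,\Gamma,\rho$, with the following property.
Suppose that $q_1,\ldots,q_m$ are $E$-separated, that $M\geq M_0$, and that $L$ is large in terms of $\Gamma$, $\rho$, $M$ and the $q_i$.
If $G\in\Kbar[Z_1,\ldots,Z_m]$ satisfies $\deg_{Z_j}G\leq\Gamma L/\tau_j$ for all $j$, and $G(z(\bn))=0$ for all $\bn\in\mathcal T(\rho)$, then $G=0$.
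\end{lemma}

\begin{proof}
Put $C:=\lceil m!\,(2m\Gamma/\rho)^m\rceil$ and $E:=C^2$.
Consider the finitely many sums $\sum_{j=1}^mk_j\sqrt{a_j/b_j}$ with integers $|k_j|\leq C$ and $1\leq a_j,b_j\leq C^2$.
Let $\theta_0$ be the least absolute value of a nonzero sum of this form, and put $M_0:=C^2/\theta_0$.
Assume that $G\neq0$.

\emph{Step 1: the subtorus.}
Set
\[
D_j:=\Bigl\lfloor\frac{\Gamma L}{\tau_j}\Bigr\rfloor,\qquad
Y_j:=\Bigl\lfloor\frac{\rho L}{2m\tau_j}\Bigr\rfloor,\qquad
p_j:=\Bigl\lfloor\frac{ML}{mC\tau_j}\Bigr\rfloor,
\]
and $\bp:=(p_1,\ldots,p_m)$.
Let $\Sigma\subset\Z^m$ consist of the points
\[
\by+k\bu,\qquad 0\leq y_j\leq Y_j,\quad0\leq k\leq C,\quad
\bu\in\{\be_1,\ldots,\be_m,\bp\},
\]
with integers $y_j$ and $k$.
Let $\bn$ be the sum of $mC\bp$ and $m$ elements of $\Sigma$.
Then
\[
\Bigl|\tau_jn_j-\Bigl(1+\frac k{mC}\Bigr)ML\Bigr|\leq\frac{\rho L}2+O(1)
\qquad(1\leq j\leq m)
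\]
for some $0\leq k\leq mC$, so $\bn\in\mathcal T(\rho)$.
Philippon's theorem therefore applies to the translate of $G$ by $z(mC\bp)$ and to $\Sigma_0=z(\Sigma)$.
Let $\mathbb T$, $\Phi$ and $\Delta_I$ be as above.
If $\by\in\Z^m$ and $z(\by)\in\mathbb T$, then for every $\phi\in\Phi$,
\begin{equation}\label{eq:relation}
\prod_{j=1}^mq_j^{\phi_jy_j}=1
\qquad\text{and hence}\qquad
\sum_{j=1}^m\phi_j\tau_j^2y_j=0.
\end{equation}

\emph{Step 2: the minors are bounded.}
Let $I$ be any set with $\Delta_I\neq0$.
Let $\mathcal Y_I\subset\Sigma$ be the set of $\by$ supported on $I$ with $0\leq y_i\leq Y_i$.
By \eqref{eq:relation}, the points $z(\by)$ with $\by\in\mathcal Y_I$ are distinct modulo $\mathbb T$.
Since $m!\prod_{i\in I}D_i\leq C|\mathcal Y_I|$, the inequality \eqref{eq:philippon} gives
\[
|\Delta_I|\leq C,\qquad|\Sigma_0\mathbb T/\mathbb T|\leq C|\mathcal Y_I|.
\]
Fix $\bu\in\{\be_1,\ldots,\be_m,\bp\}$.
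There are $(C+1)|\mathcal Y_I|$ pairs $(k,\by)$ with $0\leq k\leq C$ and $\by\in\mathcal Y_I$.
Two of them give the same point $z(\by+k\bu)$ modulo $\mathbb T$, and their values of $k$ must differ.
Subtracting, we obtain $k$ and $\by$ with
\begin{equation}\label{eq:pigeonhole}
z(k\bu+\by)\in\mathbb T,\qquad1\leq k\leq C,\qquad
\by\text{ supported on }I,\qquad|y_i|\leq Y_i.
\end{equation}

\emph{Step 3: multiplicative relations.}
Fix $i\in I$.
Multiply the basis matrix of $\Phi$ on the left by the adjugate of its submatrix with columns $I$.
One row of the product is a vector $\phi\in\Phi$ with
\[
\phi_i=\Delta_I,\qquad
\phi_j=0\quad(j\in I\setminus\{i\}),\qquad
\phi_j=\pm\Delta_{(I\setminus\{i\})\cup\{j\}}\quad(j\notin I).
\]
By Step 2, all its coordinates have absolute value at most $C$.

Let $j\notin I$ and $\phi_j\neq0$.
Taking $\bu=\be_j$ in \eqref{eq:pigeonhole} and using \eqref{eq:relation}, we get $q_i^{\phi_iy_i}q_j^{k\phi_j}=1$.
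The group $\{(a,b)\in\Z^2:q_i^a=q_j^b\}$ is therefore nonzero.
It lies on the line $a\tau_i^2=b\tau_j^2$, so it is generated by a pair $(a_0,b_0)$ of positive integers, and $b_0\leq|k\phi_j|\leq C^2$.
The same argument applies to the set $(I\setminus\{i\})\cup\{j\}$ with $i$ and $j$ interchanged, and gives $a_0\leq C^2$.
Thus
\[
\frac{\tau_j}{\tau_i}=\sqrt{\frac{a_0}{b_0}},\qquad1\leq a_0,b_0\leq C^2.
\]
If this number were rational, we would have $a_0b_0=g^2$ with $1\leq g\leq C^2$, and then $q_i^{a_0^2}=q_j^{g^2}$.
This is excluded by $E$-separation, so $\tau_j/\tau_i$ is an irrational square root.

Now put $\theta:=\sum_j\phi_j\tau_j/\tau_i$.
In a number field containing its terms, each term with $j\neq i$ has trace zero, while the term with $j=i$ is the nonzero integer $\Delta_I$.
Hence $\theta\neq0$, and therefore $|\theta|\geq\theta_0$.

\emph{Step 4: the direction of the tube.}
Taking $\bu=\bp$ in \eqref{eq:pigeonhole} and using \eqref{eq:relation}, we get
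\[
k\sum_{j=1}^m\phi_j\tau_j^2p_j=-\phi_i\tau_i^2y_i.
\]
The left side equals $k\tau_i\theta ML/(mC)+O(1)$.
The right side has absolute value at most $C\tau_i\rho L/(2m)$.
Thus $M|\theta|\leq C^2\rho/2+O(1/L)<C^2$, which contradicts $M\geq C^2/\theta_0$.
\end{proof}

\subsection{Dissection}

\begin{lemma}\label{lem:dissection}
Let $q$ be a parameter, $V$ a nonzero recurrence space, and $a\geq1$ an integer.
There are a nonzero recurrence space $V^{[a]}$ of dimension at most $a\dim V$ and a linear map $V\to V^{[a]}$, $f\mapsto f^{[a]}$, such that
\[
f^{[a]}(n)\,q^{-a^2\binom n2}=\sum_{r=0}^{a-1}f(an+r)q^{-\binom{an+r}2}
\qquad(n\in\Z).
\]
In particular, $S_q(f)=S_{q^{a^2}}(f^{[a]})$.
\end{lemma}

\begin{proof}
We have $\binom{an+r}2=a^2\binom n2+\bigl(\binom a2+ar\bigr)n+\binom r2$.
With $\gamma_r:=q^{-\binom a2-ar}$, the required sequence is
\[
f^{[a]}(n)=\sum_{r=0}^{a-1}q^{-\binom r2}\gamma_r^nf(an+r).
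\]
It belongs to the sum over $r$ of the recurrence spaces $\{n\mapsto\gamma_r^ng(an):g\in V\}$.
We take this sum as $V^{[a]}$.
\end{proof}

\subsection{Telescoping sequences}

For an exponential polynomial $f$ and a class $\mathcal C\in\Kbar^\times/q^{\Z}$, let $f_{\mathcal C}$ be the sum of the terms of $f$ whose roots lie in $\mathcal C$.

\begin{lemma}\label{lem:telescoping}
Let $f$ be $q$-telescoping, and let $\mathcal C$ be a class modulo $q^{\Z}$.
\begin{enumerate}
\item[(i)] If $f_{\mathcal C}\neq0$, then $f_{\mathcal C}$ has at least two distinct roots.
\item[(ii)] If $K=\Q$ and $v$ is the real place, then $\sum_{n\in\Z}f_{\mathcal C}(n)q^{-\binom n2}=0$ in $\mathbb C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(n)=g(n)-q^{-n}g(n+1)$.
The representation of an exponential polynomial is unique, so
\[
f_{\mathcal C}(n)=g_{\mathcal C}(n)-q^{-n}g_{\mathcal C}(n+1).
\]
The bilateral series in (ii) therefore telescopes to zero.
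For (i), write the roots of $g_{\mathcal C}\neq0$ as $\alpha q^k$, and let $k_0$ and $k_1$ be the least and the greatest exponent.
The roots $\alpha q^{k_1}$ and $\alpha q^{k_0-1}$ each occur in only one of the two terms on the right, so both are roots of $f_{\mathcal C}$.
\end{proof}

\section{Linear forms with several parameters}\label{sec:general}

We return to the notation of Section~\ref{sec:construction} and fix the constants.
Apply Lemma~\ref{lem:zero} with $\Gamma=(N+1)(N+2)$ and $\rho=\eta/2$, for each $m\leq N$.
Let $E_N$ be the largest of the resulting numbers $E$.
Let $M$ be the largest of $2N^2/\eta$ and the resulting numbers $M_0$.
Put
\[
\varepsilon_0(N):=\frac\eta M,\qquad\kappa_0(N):=3M^2.
\]

\begin{proposition}\label{prop:core}
Suppose that the parameters are $E_N$-separated and that $\lambda\leq1+\varepsilon_0(N)$.
Then there is a constant $C_0>0$ such that
\[
\|\Lambda\|_v\geq C_0\|\bA\|_vH(\bA)^{-\kappa_0(N)}
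\]
for every $\bA$ for which at least one $f_i$ is not $q_i$-telescoping.
\end{proposition}

The next four subsections prove this proposition, and its hypotheses are in force there.

\subsection{Nonvanishing of the numerator}

\begin{lemma}\label{lem:nonvanishing}
For large $L$, there is an $\bn\in\mathcal T(\eta)$ with $P(\bn)\neq0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a difference module.}
For each $i$, choose representatives $\alpha_{i1},\alpha_{i2},\ldots$ of the classes modulo $q_i^{\Z}$ that contain an eigenvalue of the shift on $V_i$.
Let $s_{ij}$ be the largest algebraic multiplicity of an eigenvalue in the class of $\alpha_{ij}$.
There are at most $N$ functions
\[
u_{ijs}(\bn):=n_i^s\alpha_{ij}^{n_i}q_i^{-\binom{n_i}2}
\qquad(0\leq s<s_{ij}).
\]
For $f\in V_i$, the function $f(n_i)q_i^{-\binom{n_i}2}$ is a linear combination of the $u_{ijs}$ with this $i$.
The coefficients are Laurent polynomials in $q_i^{-n_i}$ with exponents of size $O(1)$.

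Let $\mathcal R=\Kbar[Z_1^{\pm1},\ldots,Z_m^{\pm1}]$, with field of fractions $\mathcal F$.
Let $\mathcal U$ be the $\mathcal F$-vector space with basis the symbols $\mathsf u_{ijs}$, and let $\mathcal M=\mathcal F\mathsf c\oplus\mathcal U$, where $\mathsf c$ is one more symbol.
An element of $\mathcal M$ with coordinates in $\mathcal R$ can be evaluated at $\bn\in\Z_{\geq0}^m$ by
\[
(Z_1,\ldots,Z_m)\mapsto z(\bn),\qquad
\mathsf c\mapsto c(\bn),\qquad
\mathsf u_{ijs}\mapsto u_{ijs}(\bn).
\]
Let $\mathsf F_i\in\sum_{j,s}\Kbar[Z_i^{\pm1}]\mathsf u_{ijs}$ be the combination just described for $f=f_i$, so that it evaluates to $F_i(n_i)$.

Let $\sigma_i$ be the automorphism of $\mathcal F$ that sends $Z_i$ to $Z_i/q_i$ and fixes the other variables.
Extend it semilinearly to $\mathcal M$ by
\[
\sigma_i\mathsf c=\mathsf c+\mathsf F_i,\qquad
\sigma_i\mathsf u_{ijs}=\alpha_{ij}Z_i\sum_{s'\leq s}\binom s{s'}\mathsf u_{ijs'},\qquad
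\sigma_i\mathsf u_{i'js}=\mathsf u_{i'js}\quad(i'\neq i).
\]
These operators commute.
Under evaluation, $\sigma_i$ becomes the shift $\bn\mapsto\bn+\be_i$.

Since $k_i(\ba,0)\leq0$, the definition of $P_0$ gives
\[
P(\bn)=Q(\bn)c(\bn)-\sum_{\ba\in\mathcal B}\sum_{i=1}^m\
\sum_{k_i(\ba,0)\leq k<0}b(\ba)z(\bn)^{\ba}F_i(n_i+k).
\]
By \eqref{eq:shift}, $P$ agrees on $\mathcal T(\eta)$ with the evaluation of an element $\mathsf P\in\mathcal M$ with coordinates in $\mathcal R$.
The coefficient of $\mathsf c$ in $\mathsf P$ is $\sum_{\ba}b(\ba)Z^{\ba}\neq0$.
Consider the shifts $\sigma^{\bh}\mathsf P$ with $\bh\in\Z_{\geq0}^m$ and $|\bh|:=\sum_ih_i\leq N$.
In their coordinates, all exponents of $Z_j$ lie in the interval
\begin{equation}\label{eq:exponents}
\bigl[-mL/\tau_j-O(1),\ L/\tau_j+O(1)\bigr].
\end{equation}

Let $\mathcal N$ be the $\mathcal F$-span of these shifts.
As $r$ increases from $0$, the span of the shifts with $|\bh|\leq r$ grows strictly until it is stable under all $\sigma_i$.
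Since $\dim\mathcal M\leq N+1$, the space $\mathcal N$ is stable under all $\sigma_i$.

\emph{Step 2: $\mathcal N\cap\mathcal U\neq0$.}
Suppose that the intersection is zero.
Dividing $\mathsf P$ by its coefficient of $\mathsf c$, we get $\mathsf c+\mathsf Y\in\mathcal N$ with $\mathsf Y\in\mathcal U$.
Choose $i$ such that $f_i$ is not $q_i$-telescoping.
The element $(\sigma_i-1)(\mathsf c+\mathsf Y)$ lies in $\mathcal N\cap\mathcal U$, so $\mathsf F_i=\mathsf Y-\sigma_i\mathsf Y$.
Projecting onto the span of the $\mathsf u_{ijs}$ with this $i$ gives
\begin{equation}\label{eq:exact}
\mathsf F_i=\mathsf Y_i-\sigma_i\mathsf Y_i.
\end{equation}
Regard the coordinates of $\mathsf Y_i$ as rational functions of $Z_i$ over the field generated by the other variables.
If one of them has a finite pole at $\zeta\neq0$, then by \eqref{eq:exact} one of them has a pole at $\zeta/q_i$.
This would give infinitely many poles.
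Hence the coordinates are Laurent polynomials in $Z_i$.

Specialize the other variables to elements of $\Kbar$ at which the coefficients are defined, and evaluate \eqref{eq:exact}.
We obtain
\[
f_i(n)=g(n)-q_i^{-n}g(n+1)
\]
for an exponential polynomial $g$ over $\Kbar$.
The identity holds for $n\geq0$, and hence for all $n\in\Z$.
Averaging $g$ over its conjugates over $K$ makes it $K$-valued.
Thus $f_i$ is $q_i$-telescoping, contrary to the choice of $i$.

\emph{Step 3: $\mathcal N$ contains some $\mathsf u_{ij0}$.}
Order the triples $(i,j,s)$ lexicographically.
Among the nonzero elements of $\mathcal N\cap\mathcal U$, choose $\mathsf Y$ so that the largest triple occurring in it is as small as possible.
Call this triple $(i,j,s)$, and normalize its coefficient to $1$.
The element $\sigma_i\mathsf Y-\alpha_{ij}Z_i\mathsf Y$ of $\mathcal N\cap\mathcal U$ involves only smaller triples, so
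\begin{equation}\label{eq:eigen}
\sigma_i\mathsf Y=\alpha_{ij}Z_i\mathsf Y.
\end{equation}
We expand all coefficients as Laurent series in $Z_i$.

Suppose that a pair $(i',j')\neq(i,j)$ occurs in $\mathsf Y$.
Let $y\neq0$ be the coefficient of $\mathsf u_{i'j's'}$ for the largest $s'$ that occurs with this pair.
If $i'\neq i$, then \eqref{eq:eigen} gives $\sigma_iy=\alpha_{ij}Z_iy$, but the two sides have different orders at $Z_i=0$.
If $i'=i$, then $\alpha_{ij'}\sigma_iy=\alpha_{ij}y$, and the lowest terms give $\alpha_{ij}/\alpha_{ij'}\in q_i^{\Z}$, which is false.
So only the pair $(i,j)$ occurs.

If $s\geq1$, let $y$ be the coefficient of $\mathsf u_{i,j,s-1}$.
Then \eqref{eq:eigen} gives $y-\sigma_iy=s$.
This is impossible, because the left side has constant term zero.
Hence $\mathsf Y=\mathsf u_{ij0}$.

\emph{Step 4: a Casoratian minor.}
Choose a basis $\mathsf P_1,\ldots,\mathsf P_r$ of $\mathcal N$ among the shifts $\sigma^{\bh}\mathsf P$ with $|\bh|\leq N$.
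Let $G\in\mathcal R$ be a nonzero $r\times r$ minor of their coordinate matrix.
By Cramer's rule,
\[
G\,\mathsf u_{ij0}=G_1\mathsf P_1+\cdots+G_r\mathsf P_r
\qquad\text{with }G_1,\ldots,G_r\in\mathcal R.
\]
Suppose that $P$ vanishes on $\mathcal T(\eta)$.
If $\bn\in\mathcal T(\eta/2)$ and $|\bh|\leq N$, then $\bn+\bh\in\mathcal T(\eta)$.
The right side therefore evaluates to zero at $\bn$.
Since $u_{ij0}(\bn)\neq0$, we get $G(z(\bn))=0$ for all $\bn\in\mathcal T(\eta/2)$.

By \eqref{eq:exponents} and $r\leq N+1$, a monomial multiple of $G$ is a polynomial of degree at most $(N+1)(N+2)L/\tau_j$ in $Z_j$ for every $j$.
This contradicts Lemma~\ref{lem:zero}.
\end{proof}

\subsection{The approximation error}

Fix $\bn$ as in Lemma~\ref{lem:nonvanishing}, together with $X\in[ML,2ML]$ such that $|\tau_in_i-X|\leq\eta L$ for all $i$.
Write $P=P(\bn)$ and $Q=Q(\bn)$.
For $\ba\in\mathcal B$ and $r\geq0$, put
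\[
\Psi(\ba,i,r):=\sum_{j=1}^m\tau_j^2n_ja_j+\tau_i^2\binom r2.
\]
The number $z(\bn)^{\ba}q_i^{-\binom r2}$ is a product of nonnegative powers of the $q_j^{-1}$.
By \eqref{eq:lambda},
\begin{equation}\label{eq:monomial}
\log\bigl\|z(\bn)^{\ba}q_i^{-\binom r2}\bigr\|_v=-\Psi(\ba,i,r),\qquad
\log\bigl\|z(\bn)^{\ba}q_i^{-\binom r2}\bigr\|_w\leq\lambda_w\Psi(\ba,i,r)
\end{equation}
for every place $w$.
We also have
\begin{equation}\label{eq:linear-part}
\Bigl|\sum_{j=1}^m\tau_j^2n_ja_j-X\wt{\ba}\Bigr|\leq m\eta L^2\leq\frac{m^2L^2}2.
\end{equation}

For the error we use the expression $P=P_{8\eta L}(\bn)$.
With $r_0=r_0(\ba,i):=n_i+k_i(\ba,8\eta L)$, formula \eqref{eq:potential} gives
\[
Q\Lambda-P=\sum_{\ba\in\mathcal B}\sum_{i=1}^m\sum_{r\geq r_0}b(\ba)z(\bn)^{\ba}F_i(r).
\]
Here $r_0=O(L)$ and $\tau_ir_0\geq X+7\eta L-\wt{\ba}$.
The inequality $y^2/2\geq X^2/2+X(y-X)$, applied to $y=\tau_ir_0$, and \eqref{eq:linear-part} yield
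\[
\Psi(\ba,i,r_0)\geq\frac{X^2}2+7\eta XL-m^2L^2-O(L).
\]
By \eqref{eq:growth} and \eqref{eq:monomial}, the term with index $r$ has absolute value at most
\[
J\,\|\bA\|_v\|\bb\|_v\,C_v^{r+1}e^{-\Psi(\ba,i,r)}.
\]
The ratio of consecutive bounds is $C_ve^{-\tau_i^2r}$, which is at most $1/2$ for $r\geq r_0$ and large $L$.
Since $|\mathcal B|=O(L^m)$, summation gives
\begin{equation}\label{eq:upper}
\frac{\|Q\Lambda-P\|_v}{\|\bA\|_v\|\bb\|_v}
\leq\exp\Bigl(-\frac{X^2}2-7\eta XL+m^2L^2+O(L)\Bigr).
\end{equation}

\subsection{The contribution of the other places}

At the places $w\neq v$ we use the expression $P=P_0(\bn)$.
It is a sum of $O(L^{m+1})$ terms of the forms
\[
b(\ba)A_0\,z(\bn)^{\ba}
\qquad\text{and}\qquad
b(\ba)A_\nu\varphi_\nu(r)\,z(\bn)^{\ba}q_i^{-\binom r2},
\]
where $i=i(\nu)$ and $0\leq r<n_i+k_i(\ba,0)$.
The first form has the same monomial as the case $r=0$ of the second.
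By \eqref{eq:cut}, these $r$ satisfy $0\leq\tau_ir<X+\eta L-\wt{\ba}$.
Since $|\eta L-\wt{\ba}|\leq mL$, the bound \eqref{eq:linear-part} gives
\[
\Psi(\ba,i,r)\leq\Psi_0:=\frac{X^2}2+\eta XL+m^2L^2.
\]
We bound $\|P\|_w$ for $w\neq v$ by \eqref{eq:growth} and \eqref{eq:monomial}.
Since $P\in K^\times$, the product formula gives
\[
\log\frac{\|P\|_v}{\|\bA\|_v\|\bb\|_v}\geq-h(\bA)-h(\bb)-\lambda\Psi_0-O(L).
\]
From $\lambda\leq1+\eta/M\leq2$ and $X\leq2ML$ we get
\[
\lambda\Psi_0\leq\frac{X^2}2+3\eta XL+2m^2L^2.
\]
Together with \eqref{eq:height-b}, this yields
\begin{equation}\label{eq:lower}
\frac{\|P\|_v}{\|\bA\|_v\|\bb\|_v}
\geq\exp\Bigl(-h(\bA)-\frac{X^2}2-3\eta XL-3m^2L^2-O(L)\Bigr).
\end{equation}

\subsection{The lower bound for separated parameters}

Take $L=\max\{L_0,\sqrt{h(\bA)}\}$, where $L_0$ is large and independent of $\bA$.
Since $\eta X\geq\eta ML\geq2m^2L$, the exponent in \eqref{eq:lower} exceeds the one in \eqref{eq:upper} by at least
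\[
4\eta XL-4m^2L^2-h(\bA)-O(L)\geq3L^2-O(L).
\]
Hence $\|Q\Lambda-P\|_v\leq\|P\|_v/2$, and so $\|Q\Lambda\|_v\geq\|P\|_v/2$.
Moreover, $\|Q\|_v\leq|\mathcal B|\,\|\bb\|_v$.
We insert $X\leq2ML$ and $h(\bA)\leq L^2$ into \eqref{eq:lower}.
As $1+2M^2+6\eta M+3m^2<3M^2$, we obtain
\[
\|\Lambda\|_v\geq\|\bA\|_ve^{-3M^2L^2}
\geq e^{-3M^2L_0^2}\,\|\bA\|_vH(\bA)^{-3M^2}.
\]
Proposition~\ref{prop:core} follows.

\subsection{Linear independence and linear independence measure}

We now prove Theorem~\ref{thm:general}.
The number $\varepsilon(N)$ defined below will be at most $\varepsilon_0(N)$.

For (a), note that pairwise inequivalent parameters are $E_N$-separated.
If $\sum_iS_{q_i}(f_i)\in K$, we can choose $A_0$ so that $\Lambda=0$.
Proposition~\ref{prop:core} then shows that every $f_i$ is $q_i$-telescoping.
The converse was observed in the introduction.

For (b), suppose first that the parameters are $E_N$-separated.
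Proposition~\ref{prop:core} leaves only the $\bA$ for which every $f_i$ is $q_i$-telescoping.
These form a subspace of $K^{J+1}$ on which $\Lambda$ takes values in $K$.
On this subspace, $\Lambda$ agrees with a fixed linear form with coefficients in $K$.
If $\Lambda\neq0$, the product formula gives $\|\Lambda\|_v\geq C_1\|\bA\|_vH(\bA)^{-1}$ with $C_1>0$ independent of $\bA$.
So (b) holds for $E_N$-separated parameters, with the constants $\varepsilon_0(N)$ and $\kappa_0(N)$.

For general parameters we use induction on $m$.
Put $\varepsilon(1,N)=\varepsilon_0(N)$ and $\kappa(1,N)=\kappa_0(N)$, and for $m\geq2$ put
\[
\begin{aligned}
\varepsilon(m,N)&=\min\{\varepsilon_0(N),\ \varepsilon(m-1,NE_N)\},\\
\kappa(m,N)&=\max\{\kappa_0(N),\ \kappa(m-1,NE_N)\}.
\end{aligned}
\]
We claim that (b) holds for $m$ parameters with these constants.
It remains to treat the case $q_i^{a^2}=q_j^{b^2}=:q$, where $i\neq j$ and $1\leq a,b\leq E_N$.
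Replace the two pairs $(q_i,V_i)$ and $(q_j,V_j)$ by the single pair $(q,V_i^{[a]}+V_j^{[b]})$, in the notation of Lemma~\ref{lem:dissection}.
This does not change $\lambda$, and the total dimension is now at most $NE_N$.

The number $\Lambda\neq0$ is a linear form for the new family.
Its coefficient vector $\bA'\neq0$ is the image of $\bA$ under a fixed $K$-linear map.
Hence $\|\bA'\|_w\leq C'_w\|\bA\|_w$, where almost all $C'_w$ equal $1$.
For $\kappa\geq1$, the quantity
\[
\|\bA\|_vH(\bA)^{-\kappa}=\|\bA\|_v^{1-\kappa}\prod_{w\neq v}\|\bA\|_w^{-\kappa}
\]
is nonincreasing in each of the norms.
The bound for $\bA'$ given by the induction hypothesis therefore implies the bound for $\bA$, with another constant $C_0$.

Taking $\varepsilon(N)=\min_{m\leq N}\varepsilon(m,N)$ and $\kappa(N)=\max_{m\leq N}\kappa(m,N)$ completes the proof of Theorem~\ref{thm:general}.

\section{Parameters that are powers of one integer}\label{sec:powers}

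From now on, $K=\Q$ and $v$ is the real place.
For a nonzero integer vector $\bA$ we have $H(\bA)\leq\max_\nu|A_\nu|$.
The bound of Theorem~\ref{thm:general}(b) for $\Lambda\neq0$ therefore implies
\begin{equation}\label{eq:rational-bound}
|\Lambda|\geq C_0\bigl(\max_\nu|A_\nu|\bigr)^{1-\kappa(N)}.
\end{equation}
In this section $q_i=x^{t_i}$, so $\lambda=1$.
Two such parameters are equivalent exactly when $t_i/t_j$ is the square of a rational number.

\subsection{Inequivalent parameters}

Under the hypotheses of Theorem~\ref{thm:derivatives}, let $V_i$ be the recurrence space with basis
\[
n(n-1)\cdots(n-s+1)\,\alpha^{n-s}\qquad(\alpha\in\mathcal A_i,\ 0\leq s<s_0).
\]
The map $S_{q_i}$ sends these sequences to the numbers $T^{(s)}_{q_i}(\alpha)$.
An element of $V_i$ has at most one root in each class modulo $q_i^{\Z}$.
By Lemma~\ref{lem:telescoping}(i), it is $q_i$-telescoping only if it is zero.
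Theorem~\ref{thm:general}(a) now gives the linear independence, and \eqref{eq:rational-bound} gives the measure.
Theorem~\ref{thm:derivatives} follows.

\subsection{Reduction to arithmetic progressions}

We turn to Theorem~\ref{thm:distinct}, where equivalent parameters may occur.
Once linear independence is known, the measure follows from \eqref{eq:rational-bound} with $V_i=\Q\,\beta_i^n$ and $N=m$.

Suppose that $A_0+\sum_iA_iT_{q_i}(\beta_i)=0$ is a nontrivial rational relation.
After discarding indices, we may assume that $A_i\neq0$ for every $i\geq1$.
Group the indices according to the squarefree part $t$ of $t_i$.
Within a group, write $t_i=td_i^2$, so that the $d_i$ are distinct positive integers.
Let $D$ be a common multiple of the numbers $4d_i$, and put
\[
a_i:=D/d_i,\qquad q:=x^{tD^2}=q_i^{a_i^2},\qquad
u_i(n):=\beta_i^nq_i^{-\binom n2}.
\]
By Lemma~\ref{lem:dissection}, the group contributes $S_q(f)$ to the relation, where
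\[
f(n)q^{-\binom n2}=\sum_iA_i\sum_{r=0}^{a_i-1}u_i(a_in+r).
\]
Different groups have inequivalent parameters $q$.
By Theorem~\ref{thm:general}(a), the sequence $f$ of each group is $q$-telescoping.
We fix one group and show that this is impossible.

Put $R:=|x|^{t/2}$, so that $q=R^{2D^2}$.
Completing the square, we can write
\[
u_i(n)=\omega_i\,s_i(n)\,R^{-(d_in+y_i)^2},\qquad
s_i(n):=(\operatorname{sgn}\beta_i)^n(\operatorname{sgn}q_i)^{\binom n2},
\]
with real numbers $\omega_i>0$ and $y_i$.
The sign $s_i(n)$ depends only on $n$ modulo $4$, and $4\mid a_i$.
With $y=d_ir+y_i$, we therefore have
\[
u_i(a_in+r)=\omega_is_i(r)R^{-(Dn+y)^2}
=\omega_is_i(r)R^{-y^2}\bigl(q^{-1/2-y/D}\bigr)^nq^{-\binom n2}.
\]
Two roots $q^{-1/2-y/D}$ lie in the same class modulo $q^{\Z}$ exactly when their values of $y$ agree modulo $D\Z$.
The sum $\sum_{n\in\Z}R^{-(Dn+y)^2}$ is positive and depends only on $y$ modulo $D\Z$.
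Lemma~\ref{lem:telescoping}(ii) thus gives, for every real $y$,
\begin{equation}\label{eq:progressions}
\sum_{\substack{i,\ 0\leq r<a_i\\ d_ir+y_i\,\equiv\,y\ (\mathrm{mod}\ D\Z)}}A_i\omega_is_i(r)=0.
\end{equation}

\subsection{Progressions with distinct differences}

Formula \eqref{eq:progressions} is a linear relation among signed arithmetic progressions with distinct differences $d_i$.
We exclude it by a variant of the Mirsky--Newman argument for exact covering systems.

Write $\mathrm e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.
For $\phi\in D^{-1}\Z$, multiply \eqref{eq:progressions} by $\mathrm e(\phi y)$ and sum over the finitely many classes of $y$ that occur.
This gives
\begin{equation}\label{eq:fourier}
\sum_iA_i\omega_ia_i\,\mathrm e(\phi y_i)\,\widehat s_i(d_i\phi)=0,
\qquad
\widehat s_i(\theta):=\frac1{a_i}\sum_{r=0}^{a_i-1}s_i(r)\,\mathrm e(r\theta).
\end{equation}
There are three types of indices.
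For $\theta\in a_i^{-1}\Z$, the nonzero values of $\widehat s_i(\theta)$ are as follows.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Type & Signs & $\theta$ & $\widehat s_i(\theta)$\\
\midrule
0 & $q_i>0$, $\beta_i>0$ & $\Z$ & $1$\\
1 & $q_i>0$, $\beta_i<0$ & $\frac12+\Z$ & $1$\\
2 & $q_i<0$ & $\pm\frac14+\Z$ & $\frac12\bigl(1\pm s_i(1)\sqrt{-1}\bigr)$\\
\bottomrule
\end{tabular}
\end{center}
For type 2, the exponent $t_i$ is odd, and hence so is $d_i$.

Let $d$ be the largest of the odd parts of the $d_i$.
For an integer $j$ to be chosen, we use the three frequencies
\[
\phi_k:=\frac{2^j(1+2dk)}d\qquad(k=0,1,2).
\]
An index can contribute to \eqref{eq:fourier} at $\phi_k$ only if $4d_i\phi_k\in\Z$.
This forces $d\mid d_i$, and so $d_i=2^{e_i}d$ by the maximality of $d$.
We now consider only these indices.
Their exponents $e_i$ are distinct, and at most one of them has type 2.
An index of type 0 contributes when $j\geq-e_i$, one of type 1 when $j=-e_i-1$, and one of type 2 when $j=-2$.
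Choose $j$ as follows.
\begin{itemize}
\item If at least two indices have type 0, let $e$ be the second largest of their exponents, and take $j=-e-1$.
No index of type 1 has exponent $e$, because the $e_i$ are distinct.
\item If exactly one index has type 0, take $j=0$.
\item If none has type 0 and some index $i$ has type 1, take $j=-e_i-1$.
\item If the only index has type 2, take $j=-2$.
\end{itemize}
In each case at least one index contributes, which also shows that $\phi_k\in D^{-1}\Z$.
At most one contributing index has type 0 or 1.

A single nonzero term cannot satisfy \eqref{eq:fourier}.
So there are exactly two terms, and one of them has type 2.
As $k$ runs through $0,1,2$, the other term forms a nonzero geometric progression.
The term of type 2 is a nonzero geometric progression multiplied termwise by $\gamma,\overline\gamma,\gamma$, where $\gamma=\frac12(1\pm\sqrt{-1})$.
Since $\overline\gamma^{\,2}\neq\gamma^2$, it is not a geometric progression.
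The two terms therefore cannot cancel for all three values of $k$.
This contradiction proves Theorem~\ref{thm:distinct}.

\section{Multiplicatively independent parameters}\label{sec:independent}

Let $g_1,\ldots,g_m$ be as in Theorem~\ref{thm:independent}, let $g$ be their least common multiple, and put $q_i=g_ix$ for an integer $x\geq2$.
Only the primes $p$ contribute to \eqref{eq:lambda}, and
\[
\lambda=\sum_p\max_i\frac{\operatorname{ord}_p(g_ix)\log p}{\log(g_ix)}
\leq\frac{\log(gx)}{\log x}.
\]
Thus $\lambda\leq1+\varepsilon(m)$ as soon as $x\geq g^{1/\varepsilon(m)}$.

Suppose that $g_i<g_j$ and that $q_i$ and $q_j$ are equivalent.
Then $q_i^{a^2}=q_j^{b^2}$ with coprime integers $a>b\geq1$.
It follows that $q_i=y^{b^2}$ and $q_j=y^{a^2}$ for an integer $y\geq2$.
The equation $g_j/g_i=y^{a^2-b^2}$ leaves only finitely many possibilities for $(y,a,b)$, and hence for $x$.
So the parameters are pairwise inequivalent for all large $x$.

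Neither condition on $x$ involves the points $\beta_i$.
Take $V_i=\Q\,\beta_i^n$ and $N=m$.
By Lemma~\ref{lem:telescoping}(i), no nonzero element of $V_i$ is $q_i$-telescoping.
Theorem~\ref{thm:general} now gives Theorem~\ref{thm:independent}.

For example, let $x$ be large and coprime to $30$, so that $2x$, $3x$ and $5x$ are multiplicatively independent.
With $\beta_i=q_i^{-1}$, we find that
\[
1,\qquad\sum_{n\geq0}(2x)^{-n(n+1)/2},\qquad
\sum_{n\geq0}(3x)^{-n(n+1)/2},\qquad
\sum_{n\geq0}(5x)^{-n(n+1)/2}
\]
are linearly independent over $\Q$.

\section{Regular partitions of arbitrary modulus}\label{sec:regular}

Let $\ell\geq2$ and $|x|\geq2$ be integers, and put $r=x^{-1}$.

\subsection{Earlier results}

The number $B_\ell(r)$ is known to be transcendental.
Indeed, as a function of the nome, $r^{\ell-1}B_\ell(r)^{24}$ is a nonconstant modular function for $\Gamma_0(\ell)$ with rational Fourier coefficients.
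If its value were algebraic, the modular invariant $j$ would take an algebraic value at the nome $r$.
By the theorem of Barr\'e-Sirieix, Diaz, Gramain and Philibert~\cite{BDGP}, this does not happen for any algebraic $r$ with $0<|r|<1$.

This argument does not bound the irrationality measure.
For $\ell=4$, Koizumi--Yokoi~\cite{KY} proved $\mu(B_4(r))\leq3$, which is far smaller than our bound.
When $\ell$ is a square, \eqref{eq:dissection} reduces the problem to one parameter.
The measure of~\cite{Rochev} then gives a finite bound that grows with $\ell$.
Theorem~\ref{thm:regular} covers every $\ell$ with a single constant.

\subsection{The irrationality measure}

Euler's pentagonal number theorem gives
\[
\begin{aligned}
(r;r)_\infty&=T_{x^3}(-x^{-1})+T_{x^3}(-x^{-2})-1,\\
(r^\ell;r^\ell)_\infty&=T_{x^{3\ell}}(-x^{-\ell})+T_{x^{3\ell}}(-x^{-2\ell})-1.
\end{aligned}
\]
Let $a$ and $b\geq1$ be integers with $|B_\ell(r)-a/b|\leq1$, and put
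\[
\Lambda:=b\,(r^\ell;r^\ell)_\infty-a\,(r;r)_\infty.
\]
This is a linear form in $1$ and four Tschakaloff values, with integer coefficients of size $O(b)$.
It is nonzero because $B_\ell(r)$ is irrational.
The two parameters $x^3$ and $x^{3\ell}$ have $\lambda=1$, so \eqref{eq:rational-bound} applies with $N=4$.
Hence
\[
\Bigl|B_\ell(r)-\frac ab\Bigr|=\frac{|\Lambda|}{b\,(r;r)_\infty}\geq C_2\,b^{-\kappa(4)},
\]
where $C_2>0$ depends only on $\ell$ and $x$.
Theorem~\ref{thm:regular} follows.

\end{document}
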